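\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dP}{\dim_{\rm P}}
\newcommand{\eH}{\delta_{\rm H}}
\newcommand{\eP}{\delta_{\rm P}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ua}{\underline{\alpha}}

\begin{document}
\title{On sums of partial quotients with arbitrary growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

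\begin{abstract}
We determine, for every function $\varphi$, the Hausdorff dimension of the set of numbers whose first $n$ partial quotients have sum asymptotic to $\varphi(n)$. This was previously known for special classes of functions. When $\varphi(n)/n\to\infty$, we obtain closed formulas for both the Hausdorff and the packing dimension. They extend to a large class of unbounded potentials and to the largest digit, over Gauss-like maps with no distortion hypothesis. They follow from a variational principle, which expresses both dimensions of any set that is stable under small perturbations of the digits as suprema of explicit pointwise quantities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $[a_1(x),a_2(x),\dots]$ be the continued fraction expansion of an irrational $x\in(0,1)$. The sum $S_n(x)\coloneqq a_1(x)+\dots+a_n(x)$ is a Birkhoff sum of a non-integrable function over the Gauss map. Khintchine \cite{Khi} proved that $S_n/(n\log n)$ converges in measure to $1/\log2$. On the other hand, Philipp \cite{Phi} showed that if $\varphi(n)/n$ is non-decreasing, then $S_n/\varphi(n)$ cannot converge almost everywhere to a positive constant. This leads to the \emph{level sets}
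\[
E(\varphi)\coloneqq\Big\{x:\lim_{n\to\infty}\frac{S_n(x)}{\varphi(n)}=1\Big\}
\]
and to the following problem (see \cite{LR16,LR22,FMZ}).
\begin{itemize}
\item[(Q1)] What is the Hausdorff dimension of $E(\varphi)$ for a given increasing function $\varphi$?
\end{itemize}

Iommi and Jordan \cite{IJ} answered (Q1) when $\varphi(n)/n$ has a finite limit. Wu and Xu \cite{WX11} obtained dimension $1$ for $n^r$ with $r>1$ and for $\exp(n^r)$ with $0<r<1/2$. Xu \cite{Xu} obtained $1/2$ for $e^n$ and $1/(1+c)$ for $\exp(c^n)$ with $c>1$. Liao and Rams \cite{LR16} treated $\exp(n^r)$ with $1/2\le r<1$, and found that the dimension jumps from $1$ to $1/2$ at $r=1/2$. They later extended these results to other potentials and systems \cite{LR22}; see also Zhang \cite{Zha}. Ma \cite{Ma16} gave further functions for which $E(\varphi)$ has full dimension, with the aim of finding all of them. Parallel results for the largest partial quotient appear in \cite{WX09,LR16,Ma17}.

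The most general results that we know of are due to Fang, Moreira and Zhang. They include the following, where $P$ is the pressure function defined in \eqref{e.P} below.

\begin{theorem}[\cite{FMZ}]\label{t.FMZ}
Let $\varphi$ be increasing, with $\varphi(n)/n\to\infty$.
\begin{itemize}
\item[(i)] If $\log\varphi(n)=o(\sqrt n)$, then $\dH E(\varphi)=1$.
\item[(ii)] If $\limsup_n\frac1n\log\varphi(n)=\infty$, then $\dH E(\varphi)\le1/2$.
\item[(iii)] If $\varphi(n)=\exp(c\lfloor\sqrt n\rfloor)$ with $c>0$, then $\dH E(\varphi)$ solves $P(s)=c(s-1/2)$.
\end{itemize}
\end{theorem}

Since $\exp(\sqrt n)$ and $\exp(\lfloor\sqrt n\rfloor)$ give different dimensions, the answer to (Q1) cannot be read from the order of magnitude of $\varphi$.

Many other sets defined by large partial quotients have been studied, for instance by Good \cite{Good}, {\L}uczak \cite{Luc}, Wang and Wu \cite{WW}, and Hussain and Shulga \cite{HS}. Recently, Fang, Moreira, Wang and Zhang \cite{FMWZ} computed the fast Lyapunov spectra of Markov-R\'enyi maps by a geometric method that uses only the sizes of the digits. In their problem the geometric mean of the digits is unbounded, and both the covers and the Cantor subsets are governed by one quantity, the ratio of $\log a_{n+1}$ to $\log(a_1\cdots a_n)$. This suggests a second question, which will be our route to the first.
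\begin{itemize}
\item[(Q2)] Is there a single function of the digit sequence that determines the dimensions of such sets, whatever the growth of the digits?
\end{itemize}

\subsection{Gauss-like maps}
Let $\{I_j\}_{j\in\N}$ be disjoint open subintervals of $[0,1]$ of total length one, and let $T:\bigcup_jI_j\to(0,1)$. The \emph{cylinder} of a word $w\in\N^n$ is $I_w\coloneqq\bigcap_{k=1}^nT^{-k+1}I_{w_k}$.

\begin{definition}\label{d.map}
We call $T$ a \emph{Gauss-like map} if:
\begin{itemize}
\item[(1)] $I_j$ and $I_{j+1}$ are adjacent for each $j$;
\item[(2)] each $T|_{I_j}$ extends to a $C^1$ diffeomorphism from $\overline I_j$ onto $[0,1]$;
\item[(3)] for some $\gamma>1$ and $C>1$, we have $C^{-1}j^\gamma\le|T'|\le Cj^\gamma$ on $I_j$ for each $j$;
\item[(4)] $\sup_{w\in\N^n}|I_w|\to0$, and $\liminf_n\frac1n\log\sum_{w\in\N^n}|I_w|^s>0$ for each $s\in(0,1)$.
\end{itemize}
\end{definition}

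\begin{remark}
Conditions (1)--(3) are taken from the definition of Markov-R\'enyi maps in \cite{FMWZ}. As in that paper, no distortion property is assumed. Since $\sum_{w\in\N^n}|I_w|=1$, condition (4) holds whenever an iterate of $T$ is uniformly expanding. This covers the Gauss map, for which $\gamma=2$. It also holds for the R\'enyi map, which has a parabolic fixed point (see \cite[Section 3]{Iom}).
\end{remark}

Let $\Lambda$ be the set of points whose orbits stay in $\bigcup_jI_j$. Its complement in $[0,1]$ is countable. The \emph{digits} of $x\in\Lambda$ are defined by $T^{n-1}x\in I_{a_n(x)}$. By Proposition \ref{p.pressure} below, the \emph{pressure}
\begin{equation}\label{e.P}
P(s)\coloneqq\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}|I_w|^s
\end{equation}
exists, and decreases continuously and strictly from $\infty$ to $0$ on $(1/\gamma,1]$. Hence the equation $P(s)=\Theta(s)$ has exactly one solution in $(1/\gamma,1]$ whenever $\Theta$ is non-negative, continuous and non-decreasing. The functions $\Theta$ used below have these properties whenever they are finite. For $0\le\alpha<\infty$, let $\sigma(\alpha)$ be the solution of $P(s)=(\gamma s-1)\alpha$, and put $\sigma(\infty)\coloneqq1/\gamma$.

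\subsection{Statement of main results}
By a \emph{potential} we mean a strictly increasing $C^1$ function $f:[1,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e.f}
\liminf_{z\to\infty}\frac{zf'(z)}{f(z)}>0\qquad\text{and}\qquad\frac{zf'(z)}{f(z)}=O(z^\eta)\ \text{ for every }\eta>0.
\end{equation}
Examples are $z^r$ with $r>0$ and $\exp((\log z)^r)$ with $r>1$. Put $L(y)\coloneqq\log f^{-1}(y)$ for $y\ge f(1)$, and $L(y)\coloneqq0$ for $0\le y<f(1)$. Define
\[
E_f(\varphi)\coloneqq\Big\{x\in\Lambda:\lim_{n\to\infty}\frac{f(a_1(x))+\dots+f(a_n(x))}{\varphi(n)}=1\Big\}.
\]
This set does not change if $\varphi$ is replaced by an \emph{equivalent} function, that is, one whose ratio to $\varphi$ tends to $1$.

For non-decreasing $\varphi$ and $K\ge1$, let $\ell(n)\coloneqq L(\varphi(n))$ and
\[
A_K(n)\coloneqq\sum_{k=2}^n\min\Big\{1,K\log\frac{\varphi(k)}{\varphi(k-1)}\Big\}\,\ell(k),\qquad
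Q(n)\coloneqq\sum_{k=1}^nL\Big(\frac{\varphi(k)}k\Big).
\]
We associate with $\varphi$ the quantities
\begin{gather*}
\oa_\varphi\coloneqq\lim_{K\to\infty}\limsup_{n\to\infty}\frac{A_K(n)}n,\qquad
\ua_\varphi\coloneqq\lim_{K\to\infty}\liminf_{n\to\infty}\frac{A_K(n)}n,\qquad
\xi_\varphi\coloneqq\limsup_{n\to\infty}\frac{\ell(n+1)}{Q(n)},\\
\Theta_\varphi(s)\coloneqq\lim_{K\to\infty}\limsup_{n\to\infty}\frac{(\gamma s-1)A_K(n)+(1-s)\ell(n)}n\qquad(1/\gamma<s\le1).
\end{gather*}
The limits in $K$ are monotone. We write $\dP$ for the packing dimension, and $1/\infty=0$.

\begin{thmx}[Super-linear growth]\label{t.A}
Let $T$ be a Gauss-like map, let $f$ be a potential, and let $\varphi:\N\to(0,\infty)$ satisfy $\varphi(n)/n\to\infty$. Then $E_f(\varphi)\ne\emptyset$ exactly when $\varphi$ is equivalent to a non-decreasing function. For non-decreasing $\varphi$:
\begin{itemize}
\item[(i)] if $\oa_\varphi<\infty$, then $\dH E_f(\varphi)$ is the solution of $P(s)=\Theta_\varphi(s)$;
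\item[(ii)] if $\oa_\varphi=\infty$, then
\[
\dH E_f(\varphi)=\frac1{\gamma+(\gamma-1)\xi_\varphi};
\]
\item[(iii)] in both cases, $\dP E_f(\varphi)=\sigma(\ua_\varphi)$.
\end{itemize}
\end{thmx}

A large digit is forced each time $\varphi$ grows by a factor $e^{1/K}$, and $A_K(n)$ measures the sum of the logarithms of these digits. The quantity $Q(n)$ is, asymptotically, the largest value of $\log(a_1\cdots a_n)$ that $\varphi$ permits. The same formulas hold for the largest digit, with a different $Q$; see Corollary \ref{c.max}. The next corollary identifies all super-linear functions of full dimension, and shows that the jump found by Liao and Rams occurs throughout the class $\varphi(n+1)\sim\varphi(n)$.

\begin{cor}\label{c.full}
Let $\varphi$ be non-decreasing, with $\varphi(n)/n\to\infty$. Then $\dH E(\varphi)=1$ if and only if
\[
\sum_{k=2}^n\min\Big\{1,\log\frac{\varphi(k)}{\varphi(k-1)}\Big\}\log\varphi(k)=o(n).
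\]
If moreover $\varphi(n+1)/\varphi(n)\to1$, then $\dH E(\varphi)$ equals $1$ when $\log\varphi(n)=o(\sqrt n)$, and equals $1/2$ otherwise.
\end{cor}

For continued fractions we can also remove the assumption $\varphi(n)/n\to\infty$. If $x\in E(\varphi)$, then $\varphi$ is equivalent to $n\mapsto S_n(x)$. It therefore suffices to consider strictly increasing functions $\varphi:\N\to\N$. For $s\in[0,1]$ and $b\ge1$, define the \emph{constrained pressure} of the Gauss map by
\[
P(s,b)\coloneqq\lim_{d\to\infty}\frac1d\log\sum_{w\in\N^d,\ w_1+\dots+w_d\le bd}|I_w|^s .
\]
For $0<\epsilon\le1$, an \emph{$\epsilon$-chain} ending at $n$ is a sequence $1=n_0<\dots<n_i=n$ with $\varphi(n_j)\ge(1+\epsilon)\varphi(n_{j-1})$ for all $j$. Put
\[
d_j\coloneqq n_j-n_{j-1}-1,\qquad y_j\coloneqq\max\{\varphi(n_j-1)-\varphi(n_{j-1}),\ \epsilon\varphi(n_{j-1})\},\qquad b_j\coloneqq y_j/d_j\ge1 .
\]
The \emph{value} of the chain at $s$ is
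\begin{equation}\label{e.value}
\sum_{j=1}^id_jP(s,b_j)+(1-2s)\sum_{j=1}^{i-1}\log\varphi(n_j)-s\log\varphi(n_i),
\end{equation}
where $d_jP(s,b_j)$ is read as $0$ if $d_j=0$. Let $B_\epsilon(s,n)$ be the least value of an $\epsilon$-chain ending at $n$.

\begin{thmx}[Arbitrary growth]\label{t.B}
For every strictly increasing $\varphi:\N\to\N$,
\[
\dH E(\varphi)=\sup\big\{s\in[0,1]:\text{for each $\epsilon\in(0,1]$, $B_\epsilon(s,n)\ge0$ for all large $n$}\big\}.
\]
\end{thmx}

This completes the answer to (Q1). We turn to (Q2). For $x\in\Lambda$ and $M\ge0$, write
\[
t_n\coloneqq\log a_n(x),\qquad R_M(n)\coloneqq\sum_{k=1}^n(t_k-M)_+,
\]
where $z_+\coloneqq\max\{z,0\}$, and define
\begin{gather*}
\oa_x\coloneqq\lim_{M\to\infty}\limsup_{n\to\infty}\frac{R_M(n)}n,\qquad
\ua_x\coloneqq\lim_{M\to\infty}\liminf_{n\to\infty}\frac{R_M(n)}n,\\
\xi_x\coloneqq\lim_{M\to\infty}\limsup_{n\to\infty}\frac{t_{n+1}}{Mn+R_0(n)},\qquad
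\Theta_x(s)\coloneqq\lim_{M\to\infty}\limsup_{n\to\infty}\frac{(\gamma s-1)R_M(n)+(1-s)t_n}n .
\end{gather*}
Let $\eH(x)$ be the solution of $P(s)=\Theta_x(s)$ if $\oa_x<\infty$, and $1/(\gamma+(\gamma-1)\xi_x)$ if $\oa_x=\infty$. Let $\eP(x)\coloneqq\sigma(\ua_x)$.

A \emph{window} is a function $\omega:\N\to(0,\infty)$ with $\omega(j)\le j$ and $\log\omega(j)/\log j\to1$. We call $y\in\Lambda$ an \emph{$\omega$-perturbation} of $x$ if there is a constant $N$ such that, for every $n$,
\[
a_n(x)\le a_n(y)\le a_n(x)+\omega(a_n(x))\qquad\text{or}\qquad\max\{a_n(x),a_n(y)\}\le N .
\]
A set is \emph{stable} if, for some window $\omega$, it contains all $\omega$-perturbations of its points.

\begin{thmx}[The variational principle]\label{t.C}
Let $T$ be a Gauss-like map. Every non-empty stable set $F\subset\Lambda$ satisfies
\[
\dH F=\sup_{x\in F}\eH(x)\qquad\text{and}\qquad\dP F=\sup_{x\in F}\eP(x).
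\]
The inequalities $\le$ hold without stability.
\end{thmx}

\begin{example}
For $c>1$, the set where $a_n(x)\ge c^n$ infinitely often is stable. On it $\Theta_x(s)\ge(\gamma-1)s\log c$, with equality when $a_n=\lceil c^n\rceil$ along a very sparse sequence and $a_n=1$ elsewhere. Its dimension therefore solves $P(s)=(\gamma-1)s\log c$. For the Gauss map this is the theorem of Wang and Wu \cite{WW}.
\end{example}

\begin{example}
Let $N_1=2$ and $N_{i+1}=N_i^{N_i}$. Put $\varphi(1)=1$ and $\varphi(n)=\max\{n^2,N_{i+1}\}$ for $N_i\le n<N_{i+1}$. For sums of partial quotients, $\oa_\varphi=\infty$, $\ua_\varphi=0$ and $\xi_\varphi=1$. Hence $\dH E(\varphi)=1/3$ and $\dP E(\varphi)=1$. By Corollary \ref{c.max}, the set where the largest partial quotient is asymptotic to the same $\varphi$ has Hausdorff dimension $2/5$.
\end{example}

Let us indicate the origin of the ideas. Below dimension $1/\gamma$, the proof of Theorem \ref{t.C} follows the covering and the Cantor construction of \cite[Lemma 3.3 and Proposition 2.3]{FMWZ}, which go back to Fan, Liao, Wang and Wu \cite{FLWW09,FLWW13}. We carry this method above $1/\gamma$ by separating the large digits from the small ones, which enter only through $P$. Pressure equations of this shape were found in \cite{WW,FMZ} for large digits at prescribed positions, under regularity assumptions. Placing a large digit whenever $\varphi$ has grown by a given factor is an idea from \cite{WX11,LR16}. The form of Theorem \ref{t.C} is modelled on the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. That principle concerns lattice trajectories up to bounded distance and does not record the index $n$ of a digit. The potentials $\exp(z^c)$, which are also studied in \cite{LR22}, do not satisfy \eqref{e.f} and are not treated here.

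Section \ref{s.coding} develops the estimates on codings and proves Theorem \ref{t.C}. Theorem \ref{t.A} and its corollaries are proved in Section \ref{s.A}, and Theorem \ref{t.B} in Section \ref{s.B}.

\section{Symbolic codings and the variational principle}\label{s.coding}

\subsection{Cylinder sets and pressure}
For $w\in\N^n$, let $g_w:[0,1]\to\overline I_w$ be the corresponding inverse branch of $T^n$. Put $r^-(w)\coloneqq\min|g_w'|$ and $r^+(w)\coloneqq\max|g_w'|$, both equal to $1$ for the empty word. Then
\begin{equation}\label{e.mult}
r^-(v)r^-(w)\le r^-(vw)\le|I_{vw}|\le r^+(vw)\le r^+(v)r^+(w),
\end{equation}
and $C^{-1}j^{-\gamma}\le r^\pm(j)\le Cj^{-\gamma}$. By condition (1), the intervals $I_j$ are arranged monotonically. So there is $C_1\ge1$ such that
\begin{equation}\label{e.tail}
\operatorname{diam}\{x\in I_w\cap\Lambda:a_{n+1}(x)\ge y\}\le C_1r^+(w)y^{1-\gamma}\qquad(w\in\N^n,\ y>0).
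\end{equation}
Also $\overline I_j\subset(0,1)$, and hence $\overline I_{wj}\subset I_w$, for $j\ge2$. Consequently, each sequence of positive integers that is not eventually $1$ is the digit sequence of a unique point of $\Lambda$.

\begin{proposition}\label{p.pressure}
Let $s>1/\gamma$.
\begin{itemize}
\item[(i)] The limit \eqref{e.P} exists, and is unchanged if $|I_w|$ is replaced by $r^+(w)$ or $r^-(w)$.
\item[(ii)] Let $\eta>0$, and let $h:\N\to[1,\infty)$ satisfy $\sum_jh(j)j^{-\gamma s}<\infty$. For each large $M$,
\[
Z_{n,M}\coloneqq\sum_{w\in\N^n}r^+(w)^s\prod_{k:\,\log w_k>M}h(w_k)=O\big(e^{n(P(s)+\eta)}\big).
\]
\item[(iii)] On $(1/\gamma,1]$, the function $P$ is continuous and strictly decreasing, from $\infty$ to $0$.
\end{itemize}
\end{proposition}

\begin{proof}
The sums $Z_n\coloneqq\sum_{w\in\N^n}r^+(w)^s$ are submultiplicative, so $P^+\coloneqq\lim\frac1n\log Z_n$ exists and equals $\inf\frac1n\log Z_n$. Condition (3) gives $|P^+-\log\zeta(\gamma s)|\le s\log C$.

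Choose $m$ with $Z_m<e^{m(P^++\eta)}$. By dominated convergence, $Z_{m,M}<e^{m(P^++\eta)}$ for large $M$. The sums $Z_{n,M}$ are finite and submultiplicative in $n$. This proves (ii) with $P^+$ in place of $P(s)$.

Apply this with $h\equiv C^{2s}$, and let $\nu(w)\coloneqq\#\{k:\log w_k>M\}$. In the chain rule for $g_w'$, the factor $g'_{w_k}$ is evaluated on the closure of a cylinder of order $n-k$. The finitely many functions $\log|g_j'|$ with $\log j\le M$ are uniformly continuous, and the others oscillate by at most $2\log C$. By condition (4), it follows that $r^+(w)\le C^{2\nu(w)}e^{o(n)}r^-(w)$, uniformly in $w\in\N^n$. The Cauchy--Schwarz inequality now gives
\[
e^{2nP^+}\le Z_n^2\le Z_{n,M}\sum_{w\in\N^n}r^+(w)^sC^{-2s\nu(w)}\le e^{n(P^++\eta)+o(n)}\sum_{w\in\N^n}r^-(w)^s .
\]
Since $\eta$ is arbitrary, (i) follows, with $P(s)=P^+$.

By H\"older's inequality, $P$ is convex, hence continuous, on $(1/\gamma,\infty)$. It tends to $\infty$ at $1/\gamma$, vanishes at $1$, and is positive in between by condition (4). These facts imply (iii).
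\end{proof}

The expression $(\gamma s-1)R_M(n)+(1-s)t_n$ is affine in $s$, with slope between $-M$ and $\gamma R_M(n)$. Hence $\Theta_x$ is finite, Lipschitz and non-decreasing if $\oa_x<\infty$. If $\oa_x=\infty$, then $\Theta_x\equiv\infty$.

\subsection{Cantor sets}
Fix $s\in(0,1)$. A \emph{step} is a finite non-empty set of words of the same positive length, whose cylinders have disjoint closures, together with a probability vector $p$ on it. It has \emph{type} $(\kappa,\lambda)$, where $\lambda\ge0$, if
\[
p(v)\le e^\kappa r^-(v)^s\qquad\text{and}\qquad\sum_{v:\ \overline I_v\cap V\ne\emptyset}p(v)\le e^\lambda|V|^s
\]
for each word $v$ of the step and each interval $V$ that meets at least two of the sets $\overline I_v$. It is \emph{$c$-separated} if each $\overline I_v$ is at distance at least $c\,r^-(v)$ from the others.

Unless stated otherwise, $p(v)$ is proportional to $r^-(v)^s$. The step then has type $(-\log\sum_vr^-(v)^s,\lambda)$ for some $\lambda$, and is $c$-separated for some $c>0$. Any finite non-empty set of words of equal length ending in $2$ is a step.

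\begin{lemma}\label{l.large}
Let $\omega$ be a window and $\eta>0$. For every sufficiently large integer $u$, the even integers in $[u,u+\omega(u)]$, with equal weights, form a $2^{-\gamma}C^{-2}$-separated step $\mathcal E(u)$ of type
\[
\big((\gamma s-1+\eta)\log u,\ ((\gamma-1)s+\eta)\log u\big).
\]
\end{lemma}

\begin{proof}
The number of these integers is $N=u^{1-o(1)}$. For $u\le j\le2u$ we have $C^{-1}(2u)^{-\gamma}\le r^-(j)\le|I_j|\le Cu^{-\gamma}$. This gives the value of $\kappa$. It also gives the separation, because an interval of odd index lies between any two intervals of the step. If $V$ meets $k\ge2$ of them, it contains $k-1\ge k/2$ such intervals of odd index. Thus
\[
k/N\le(k/N)^s\le\big(2C(2u)^\gamma|V|/N\big)^s,
\]
which gives the value of $\lambda$.
\end{proof}

We use the following standard fact \cite[Proposition 2.3]{Fal}. Let $\mu$ be a Borel probability measure and $Y$ a Borel set with $\mu(Y)>0$. If the lower (respectively upper) limit of $\log\mu(B(x,r))/\log r$ as $r\to0$ is at least $s$ on $Y$, then $\dH Y\ge s$ (respectively $\dP Y\ge s$).

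\begin{lemma}\label{l.cantor}
Choose words $v_1,v_2,\dots$ successively, taking $v_i$ from a step of type $(\kappa_i,\lambda_i)$. The step may depend on $v_1,\dots,v_{i-1}$, but the numbers $\kappa_i,\lambda_i$ may not. Let $\mathcal C$ be the set of points of $\Lambda$ whose digit sequences $v_1v_2\cdots$ arise in this way.
\begin{itemize}
\item[(i)] If $\sup_i(\kappa_1+\dots+\kappa_{i-1}+\lambda_i)<\infty$, then $\dH\mathcal C\ge s$.
\item[(ii)] If $\liminf_i(\kappa_1+\dots+\kappa_i)<\infty$ and all steps are $c$-separated for one $c>0$, then $\dP\mathcal C\ge s$.
\end{itemize}
\end{lemma}

\begin{proof}
The weights define a probability measure $\mu$ on the compact set $\mathcal C^*\coloneqq\bigcap_i\bigcup\overline I_{v_1\cdots v_i}$. With $\rho_i\coloneqq r^-(v_1)\cdots r^-(v_i)$, which tends to $0$ by \eqref{e.mult} and condition (4), we have
\[
\mu(\overline I_{v_1\cdots v_i})\le e^{\kappa_1+\dots+\kappa_i}\rho_i^s .
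\]
In both cases $\mu$ therefore has no atoms. As $\mathcal C=\mathcal C^*\cap\Lambda$, we get $\mu(\mathcal C)=1$.

(i) Let $J$ be an interval containing at least two points of $\mathcal C^*$. Let $w=v_1\cdots v_{i-1}$ be the longest word of the construction with $J\cap\mathcal C^*\subset\overline I_w$. The interval $V\coloneqq g_w^{-1}(J\cap\overline I_w)$ meets at least two intervals of the next step, and $\rho_{i-1}|V|\le|J|$. Hence
\[
\mu(J)\le e^{\kappa_1+\dots+\kappa_{i-1}+\lambda_i}\rho_{i-1}^s|V|^s=O(|J|^s).
\]

(ii) Let $x\in\mathcal C$ correspond to $v_1,v_2,\dots$. A point of $\mathcal C^*$ whose words first differ from these at stage $k\le i$ is at distance at least $c\rho_k\ge c\rho_i$ from $x$. So $\mu(B(x,c\rho_i/2))\le\mu(\overline I_{v_1\cdots v_i})$, which is $O(\rho_i^s)$ along a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{t.C}}
The theorem follows at once from Propositions \ref{p.upper} and \ref{p.lower}.

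\subsubsection{Upper bound}

\begin{proposition}\label{p.upper}
If $s\in(0,1)\setminus\{1/\gamma\}$, then $\dH\{x:\eH(x)<s\}\le s$. If $s\in(1/\gamma,1)$, then $\dP\{x:\eP(x)<s\}\le s$.
\end{proposition}

\begin{proof}
Both dimensions are countably stable, so in each case we may fix the rational number $\eta\in(0,1)$ that appears.

\textbf{Case I: Hausdorff dimension, $s<1/\gamma$.} If $\eH(x)<s$, then $(\gamma-1)s\xi_x>1-\gamma s+\eta$ for some $\eta$. For every $M$, there are then infinitely many $n$ with
\[
a_{n+1}^{(\gamma-1)s}\ge e^{\eta Mn}(a_1\cdots a_n)^{1-\gamma s+\eta}.
\]
By \eqref{e.tail}, the points of $I_w$, $w\in\N^n$, that satisfy this inequality lie in an interval $J_w$ with
\[
|J_w|^s\le C_1C^{sn}e^{-\eta Mn}(w_1\cdots w_n)^{-1-\eta}.
\]
If $e^{\eta M}>C^s\zeta(1+\eta)$, the sum of $|J_w|^s$ over all words is finite. So the set of points lying in $J_w$ for infinitely many $w$ is $\mathcal H^s$-null.

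\textbf{Case II: Hausdorff dimension, $s>1/\gamma$.} If $\eH(x)<s$, then $\Theta_x(s)>P(s)$. Thus $(1-\eta)\Theta_x(s)>P(s)+2\eta$ for some $\eta$. Take $M$ from Proposition \ref{p.pressure}(ii) for $h(j)\coloneqq j^{(1-\eta)(\gamma s-1)}$, and let $W(w)$ denote the product appearing there. Then
\[
\log W(a_1\cdots a_n)\ge(1-\eta)(\gamma s-1)R_M(n),
\]
where $a_1\cdots a_n$ denotes the word of the first $n$ digits. The upper limit in the definition of $\Theta_x$ is non-increasing in $M$, and $R_M(n+1)\le R_M(n)+t_{n+1}$. Hence, for infinitely many $n$,
\[
W(a_1\cdots a_n)\,a_{n+1}^{(\gamma-1)s}\ge e^{n(P(s)+2\eta)} .
\]
By \eqref{e.tail}, the points of $I_w$, $w\in\N^n$, with this property lie in an interval $J_w$ with
\[
|J_w|^s\le C_1r^+(w)^sW(w)e^{-n(P(s)+2\eta)}.
\]
The sum over $w\in\N^n$ is $O(e^{-\eta n})$, and we conclude as in Case I.

\textbf{Case III: packing dimension.} If $\eP(x)<s$, then $(1-\eta)(\gamma s-1)\ua_x>P(s)+2\eta$ for some $\eta$. With $W$ as in Case II, $x$ belongs for some $N$ to
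\[
Y\coloneqq\{x\in\Lambda:W(a_1\cdots a_n)\ge e^{n(P(s)+2\eta)}\text{ for all }n\ge N\}.
\]
It suffices to show that $Y$ has upper box dimension at most $s$. Let $\mathcal A$ be the set of initial words of points of $Y$, including the empty word. By Proposition \ref{p.pressure}(ii), $\sum_{w\in\mathcal A}r^+(w)^s<\infty$.

Let $0<r<1$. Assign to $x\in Y$ the word $w=a_1\cdots a_n$, where $n\ge0$ is least with $r^+(a_1\cdots a_{n+1})<r$. Then $y\coloneqq(r^+(w)/r)^{1/\gamma}\ge1$. Among the points assigned to $w$, those with $a_{n+1}<y$ lie in fewer than $y$ cylinders of length less than $r$. By \eqref{e.tail}, the others lie in an interval of length $C_1ry$. So $O(y)$ intervals of length $r$ cover all these points. Since $y\le r^+(w)^sr^{-s}$, summing over $w\in\mathcal A$ gives a cover of $Y$ by $O(r^{-s})$ such intervals.
\end{proof}

\subsubsection{Lower bound}

\begin{proposition}\label{p.lower}
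Let $x\in\Lambda$, let $\omega$ be a window, and let $X$ be the set of $\omega$-perturbations of $x$. Then $\dH X\ge\eH(x)$ and $\dP X\ge\eP(x)$.
\end{proposition}

\begin{proof}
We use one construction on each side of $1/\gamma$.

\textbf{Part I: $0<s<1/\gamma$.} Let $0<\eta<1-\gamma s$, let $U$ be a large integer, and use at position $n$ the step $\mathcal E(u_n)$ with $u_n\coloneqq\max\{a_n(x),U\}$. Then $\mathcal C\subset X$ and all $\kappa_n$ are negative. Lemma \ref{l.cantor}(ii) gives $\dP X\ge s$. Hence $\dP X\ge1/\gamma$, which is the packing bound when $\ua_x=\infty$.

Suppose now that $\oa_x=\infty$ and $s<\eH(x)$, so that $(\gamma-1)s\xi_x<1-\gamma s$. Choose $\eta$ and $\xi>\xi_x$ with
\[
((\gamma-1)s+\eta)\xi\le1-\gamma s-\eta,
\]
and then $M>0$ with $\limsup_nt_{n+1}/(Mn+R_0(n))<\xi$. If $\log U>M$, then
\[
\Big(1-\frac M{\log U}\Big)(t_k+M)\le\log u_k\le t_k+\log U .
\]
So if $U$ is large enough, $\log u_{n+1}\le\xi\sum_{k\le n}\log u_k$ for all large $n$. For these $n$ we have $\kappa_1+\dots+\kappa_n+\lambda_{n+1}\le0$. Lemma \ref{l.cantor}(i) gives $\dH X\ge s$.

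\textbf{Part II: $1/\gamma<s<1$.} Let $0<\theta<\theta'<P(s)$ and $M>0$; they will be specified below. Put
\[
\tau\coloneqq M+\frac\theta{\gamma s-1},\qquad\eta\coloneqq\frac{\theta'-\theta}{2\gamma\tau}.
\]
By Proposition \ref{p.pressure}(i), there is a finite set $\mathcal V$ of words of some length $m$, all ending in $2$, with $\sum_{v\in\mathcal V}r^-(v)^s\ge e^{m\theta'}$. It is a step with $\kappa=-m\theta'$. The single digit $2$ is a step with $\kappa=c_0\coloneqq-s\log r^-(2)>0$. Choose
\[
H\ge\max\{M,\ m(\theta'+c_0)\}/\eta
\]
so large that Lemma \ref{l.large} applies to all $u>e^H$.

Cut $\N$ into consecutive segments of length $m$. On a segment where all $t_k\le H$, use the step $\mathcal V$. On any other segment, use $\mathcal E(a_k(x))$ at the positions with $t_k>H$, and the digit $2$ at the remaining positions. Then $\mathcal C\subset X$, and the steps are uniformly separated.

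At most $mR_0(n+m)/H$ of the first $n$ positions lie in segments of the second kind. Moreover, if $t_k>H$, then $M\le\eta t_k$, and so
\[
(\gamma s-1+\eta)t_k\le(\gamma s-1)(t_k-M)_++\gamma\eta t_k .
\]
Suppose that a step ends at position $n$, and let $\mathcal K(n)$ be the sum of the numbers $\kappa$ up to and including that step. The two estimates give
\begin{equation}\label{e.K}
\mathcal K(n)\le-\theta'n+(\gamma s-1)R_M(n)+2\gamma\eta R_0(n+m).
\end{equation}

Suppose that $\oa_x<\infty$ and $s<\eH(x)$. Then $\Theta_x(s)<P(s)$, so we can choose $\theta$ and $M$ with $(\gamma s-1)R_M(n)+(1-s)t_n\le\theta n$ for all large $n$. For these $n$ we have $R_0(n)\le Mn+R_M(n)\le\tau n$. By \eqref{e.K}, $\mathcal K(n)+(1-s)t_n$ is bounded above. A step $\mathcal E(a_n(x))$ satisfies $\mathcal K(n-1)+\lambda=\mathcal K(n)+(1-s)t_n$, and the other steps have bounded $\lambda$. Lemma \ref{l.cantor}(i) gives $\dH X\ge s$.

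Finally, suppose that $\ua_x<\infty$ and $s<\eP(x)$. We can choose $\theta$ and $M$ with $(\gamma s-1)R_M(N)\le\theta N$, and hence $R_0(N)\le\tau N$, for infinitely many $N$. For each large such $N$, take a multiple $n$ of $m$ in $(N-2m,N-m]$. Then \eqref{e.K} gives $\mathcal K(n)\le\theta'(N-n)\le2m\theta'$. Lemma \ref{l.cantor}(ii) gives $\dP X\ge s$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

Birkhoff sums of $f$ increase with $n$, so $E\coloneqq E_f(\varphi)$ is empty unless $\varphi$ is equivalent to a non-decreasing function. From now on $\varphi$ is non-decreasing and $\varphi(n)/n\to\infty$. In particular, $\ell(n)\to\infty$ and $Q(n)/n\to\infty$. We show that $E$ is stable, and then find the maxima of $\eH$ and $\eP$ on $E$.

\subsection{Stability}
Integrating the first condition in \eqref{e.f}, we find $D\ge1$ such that
\begin{equation}\label{e.L1}
L(ry)\le L(y)+D(1+\log r)\qquad(y>0,\ r\ge1).
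\end{equation}
The second condition gives $\log f(z)=O(z^\eta)$ for every $\eta>0$, and so $\log\log y=o(L(y))$. With \eqref{e.L1}, this yields
\begin{equation}\label{e.L2}
L(y')\sim L(y)\qquad\text{if }y\to\infty\text{ and }\log(y'/y)=O(\log\log y).
\end{equation}
Let $e_j\coloneqq\max_{1\le z\le2j}zf'(z)/f(z)$ and $\omega(j)\coloneqq j/((1+e_j)\log(3j))$. By \eqref{e.f}, $\omega$ is a window, and $f(j+\omega(j))/f(j)\to1$. In particular, $f(j+1)/f(j)\to1$.

If $y$ is an $\omega$-perturbation of $x$, then for each $\eta>0$,
\[
|f(a_k(y))-f(a_k(x))|\le\eta f(a_k(x))+O(1)
\]
uniformly in $k$. Since $n=o(\varphi(n))$, the set $E$ is stable.

\begin{lemma}\label{l.A}
If $K\ge1$ and $\varphi(n)\ge e^{1/K}\varphi(m)$, then $A_K(n)-A_K(m)\ge(\ell(n)-2D)_+$.
\end{lemma}

\begin{proof}
Let $k_0$ be the least $k$ with $\varphi(k)>e^{-1/K}\varphi(n)$. Then $m<k_0\le n$. The numbers $K\log(\varphi(k)/\varphi(k-1))$ with $k_0\le k\le n$ add up to at least $1$, and so do their truncations at $1$. For these $k$, \eqref{e.L1} gives $\ell(k)\ge(\ell(n)-2D)_+$.
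\end{proof}

In particular, $\ell(n)\le A_K(n)+2D$ for large $n$. As for $\Theta_x$, it follows that $\Theta_\varphi$ is finite, Lipschitz and non-decreasing when $\oa_\varphi<\infty$.

\subsection{Upper bound}

\begin{lemma}\label{l.every}
Let $x\in E$.
\begin{itemize}
\item[(i)] Let $K\ge1$ and $M,\eta>0$. For large $n$ there is $m=m(n)\le n$, with $m(n)\to\infty$, such that
\[
A_K(n)\le(1+\eta)R_M(m)+\eta n\qquad\text{and}\qquad\ell(n)\le t_m+O(\log n).
\]
\item[(ii)] $R_0(n)\le(1+o(1))Q(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F_n\coloneqq f(a_1)+\dots+f(a_n)$ and $F_0\coloneqq0$.

(i) Fix $\epsilon\in(0,1)$. Let $n_0\coloneqq1$, and let $n_j$ be the least $n$ with $\varphi(n)\ge e^\epsilon\varphi(n_{j-1})$. The weights in $A_K$ of the indices $k$ with $n_j<k<n_{j+1}$ add up to at most $K\epsilon$, and $\ell(k)\le\ell(n_j)+2D$ for these $k$. Since $\ell\to\infty$, we obtain for $n_i\le n<n_{i+1}$
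\begin{equation}\label{e.greedy}
A_K(n)\le(1+2K\epsilon)\sum_{j=1}^i\ell(n_j)+O(1),\qquad\ell(n)\le\ell(n_i)+2D .
\end{equation}
Let $m_j$ be the position of a largest digit in $(n_{j-1},n_j]$. As $F_n\sim\varphi(n)$ and $1-e^{-\epsilon}\ge\epsilon/2$, we have $F_{n_j}-F_{n_{j-1}}\ge\epsilon\varphi(n_j)/3$ for large $j$. Thus
\[
f(a_{m_j})\ge\frac{\epsilon\varphi(n_j)}{3(n_j-n_{j-1})}.
\]
The right side tends to infinity, so $t_{m_j}\to\infty$. By \eqref{e.L1}, for large $j$,
\begin{equation}\label{e.forced}
\ell(n_j)\le t_{m_j}+D\Big(1+\log\frac{3(n_j-n_{j-1})}\epsilon\Big)\le(1+\epsilon)(t_{m_j}-M)_++\epsilon(n_j-n_{j-1}).
\end{equation}
If $\epsilon$ is small in terms of $K$ and $\eta$, then \eqref{e.greedy} and \eqref{e.forced} give (i) with $m\coloneqq m_i$.

(ii) The function $h(z)\coloneqq(z+e)\log^2(z+e)$ is increasing on $[0,\infty)$, and $\int_0^\infty dz/h(z)=1$. Hence
\[
\sum_{k=1}^n\frac{f(a_k)}{h(F_k/k)}\le\sum_{k=1}^n\int_{F_{k-1}}^{F_k}\frac{du}{h(u/n)}\le n .
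\]
By \eqref{e.L1},
\[
t_k=L(f(a_k))\le L(h(F_k/k))+D+D\frac{f(a_k)}{h(F_k/k)} .
\]
So $R_0(n)\le\sum_{k\le n}L(h(F_k/k))+2Dn$. Finally, $L(h(F_k/k))\sim L(\varphi(k)/k)$ by \eqref{e.L2}, and $n=o(Q(n))$.
\end{proof}

Since $m\le n$ and $m\to\infty$, part (i) shows that every $x\in E$ satisfies
\begin{equation}\label{e.compare}
\oa_x\ge\oa_\varphi,\qquad\ua_x\ge\ua_\varphi,\qquad\Theta_x\ge\Theta_\varphi .
\end{equation}
With $m=m(n+1)$, the two parts together give
\[
\frac{t_m}{M(m-1)+R_0(m-1)}\ge\frac{t_m}{Mn+R_0(n)}\ge\frac{\ell(n+1)-O(\log n)}{(1+o(1))Q(n)} .
\]
Hence $\xi_x\ge\xi_\varphi$ as well. Recall that $\eH(x)\le1/\gamma$ when $\oa_x=\infty$. It follows that $\eH(x)$ and $\eP(x)$ are at most the values stated in Theorem \ref{t.A}. Theorem \ref{t.C} now gives the three upper bounds.

\subsection{Lower bound}

\begin{lemma}\label{l.some}
\leavevmode
\begin{itemize}
\item[(i)] Let $K(n)\ge1$ be non-decreasing and tend to infinity. There is $x\in E$ with $t_n\le\ell(n)+\log2$ and $R_M(n)\le A_{K(n)}(n)$ for all $n$ and all $M\ge2D+\log2$.
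\item[(ii)] There is $x\in E$ with $\xi_x\le\xi_\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_k\ge0$ satisfy $y_1+\dots+y_n\sim\varphi(n)$, and let $a_k$ be the least positive integer with $f(a_k)\ge y_k$. Since $f(j+1)/f(j)\to1$, we have $f(a_k)\le(1+\eta)y_k+O(1)$ for each $\eta>0$. So the unbounded sequence $(a_k)$ is the digit sequence of a point of $E$, and
\[
L(y_k)\le t_k\le L(y_k)+\log2 .
\]
It remains to choose the numbers $y_k$.

(i) Let $n_0\coloneqq1$, and let $n_j$ be the least $n$ with $\varphi(n)\ge e^{1/K(n_{j-1})}\varphi(n_{j-1})$. Put $y_{n_j}\coloneqq\varphi(n_j)-\varphi(n_{j-1})$ for $j\ge1$, and $y_k\coloneqq0$ otherwise. For $n_j\le n<n_{j+1}$, the $n$th partial sum is $\varphi(n_j)-\varphi(1)\sim\varphi(n)$. Clearly $t_n\le\ell(n)+\log2$. If $j\ge1$ and $n_j\le n$, Lemma \ref{l.A} gives
\[
(t_{n_j}-M)_+\le(\ell(n_j)-2D)_+\le A_{K(n)}(n_j)-A_{K(n)}(n_{j-1}).
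\]
Summing over $j$ proves (i).

(ii) The function $\chi(z)\coloneqq z/\log^2z$ increases for $z\ge e^2$. Take $k_0\ge2$ with $\varphi(k)/k\ge e^2$ for all $k\ge k_0$. Put $y_k\coloneqq0$ for $k<k_0$, and
\[
y_k\coloneqq\varphi(k)-\varphi(k-1)+\chi(\varphi(k)/k)\qquad(k\ge k_0).
\]
The partial sums are asymptotic to $\varphi(n)$, because
\[
\sum_{k=k_0}^n\chi\Big(\frac{\varphi(k)}k\Big)\le\int_0^n\chi\Big(\frac{\varphi(n)}u\Big)\,du=\frac{\varphi(n)}{\log(\varphi(n)/n)}=o(\varphi(n)).
\]
By \eqref{e.L2}, $R_0(n)\ge(1-o(1))Q(n)$. By \eqref{e.L1}, $t_{n+1}\le\ell(n+1)+O(1)$. Hence $\xi_x\le\xi_\varphi$.
\end{proof}

In particular, $E\ne\emptyset$. By Theorem \ref{t.C}, it remains to find one point of $E$ attaining each value in Theorem \ref{t.A}.

Suppose that $\oa_\varphi<\infty$, and let $s$ solve $P(s)=\Theta_\varphi(s)$. There are integers $N_1<N_2<\cdots$ such that
\[
(\gamma s-1)A_K(n)+(1-s)\ell(n)\le(P(s)+1/K)n\qquad(K\in\N,\ n\ge N_K).
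\]
Apply Lemma \ref{l.some}(i) with $K(n)=K$ on $[N_K,N_{K+1})$ and $K(n)=1$ for $n<N_1$. The resulting point has $\Theta_x(s)\le P(s)$. Thus $\oa_x<\infty$ and $\eH(x)\ge s$, which proves (i).

If $\oa_\varphi=\infty$, the point of Lemma \ref{l.some}(ii) has $\oa_x=\infty$ by \eqref{e.compare}, and $\xi_x\le\xi_\varphi$. This proves (ii).

For (iii) we may assume $\ua_\varphi<\infty$, since $\eP\ge1/\gamma$ everywhere. Choose $0=N_0<N_1<\cdots$ with $A_K(N_K)\le(\ua_\varphi+1/K)N_K$ for $K\in\N$. Lemma \ref{l.some}(i), with $K(n)=K$ on $(N_{K-1},N_K]$, gives a point with $\ua_x\le\ua_\varphi$. This finishes the proof of Theorem \ref{t.A}. \qed

\subsection{Corollaries}

\begin{proof}[Proof of Corollary \ref{c.full}]
Here $\gamma=2$, and $\ell(n)=\log\varphi(n)$ for large $n$. Since $P(1)=0$ and $\Theta_\varphi(1)=\oa_\varphi$, the dimension is $1$ exactly when $\oa_\varphi=0$. As $A_1\le A_K\le KA_1$, this means $A_1(n)=o(n)$.

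If $\varphi(n+1)/\varphi(n)\to1$, then $\ell(n)-\ell(n-1)\to0$, and so $A_K(n)\sim K\ell(n)^2/2$. Thus $\oa_\varphi=0$ if $\ell(n)=o(\sqrt n)$, and $\oa_\varphi=\infty$ otherwise. Also $\xi_\varphi=0$, because $\ell(n)=o(n)$.
\end{proof}

\begin{cor}\label{c.max}
Let $T$ be a Gauss-like map, and let $\varphi:\N\to[1,\infty)$ be non-decreasing and unbounded. Then (i)--(iii) of Theorem \ref{t.A} hold for the set
\[
\Big\{x\in\Lambda:\max_{k\le n}a_k(x)\sim\varphi(n)\Big\},
\]
with $\ell(n)\coloneqq\log\varphi(n)$ and $Q(n)\coloneqq\ell(1)+\dots+\ell(n)$.
\end{cor}

\begin{proof}
The set is stable for $\omega(j)=j/\log(3j)$, we have $Q(n)/n\to\infty$, and Lemma \ref{l.A} holds with $D=1$. In Lemma \ref{l.every}(i), the largest digit strictly increases between the times $n_{j-1}$ and $n_j$ once $j$ is large. Hence $t_{m_j}=\ell(n_j)+o(1)$, which gives \eqref{e.forced}. Lemma \ref{l.every}(ii) follows from $t_k\le\ell(k)+o(1)$. In Lemma \ref{l.some}(i), take $a_{n_j}=\lceil\varphi(n_j)\rceil$ for $j\ge1$ and all other digits equal to $1$. In Lemma \ref{l.some}(ii), take $a_k=\lceil\varphi(k)\rceil$ for all $k$. The deduction of the formulas from these lemmas is unchanged.
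\end{proof}

\section{Proof of Theorem \ref{t.B}}\label{s.B}

In this section $T$ is the Gauss map, $\varphi:\N\to\N$ is strictly increasing, and $\ell\coloneqq\log\varphi$. The set $E(\varphi)$ need not be stable, because the mean of the small digits now matters. We therefore work with the constrained pressure.

For $w\in\N^d$ we have $|g_w'(z)|=(q_d+zq_{d-1})^{-2}$, where the $q_k$ are the denominators of the convergents. Hence
\begin{equation}\label{e.gauss}
r^+(w)\le4r^-(w),\qquad r^+(w)\le\prod_{k=1}^dw_k^{-2},\qquad r^+(w)\le r^+(1^d)\le2^{1-d},
\end{equation}
where $1^d$ is the word consisting of $d$ ones.

\subsection{The constrained pressure}
Let $\mathcal W(d,b)$ be the set of words of length $d$ with digit sum at most $bd$. It has $\binom{\lfloor bd\rfloor}d$ elements. The sums of $r^-(w)^s$ over $\mathcal W(d,b)$ are supermultiplicative in $d$. By \eqref{e.gauss}, the limit $P(s,b)$ therefore exists, is finite, and satisfies
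\begin{equation}\label{e.Psb}
P(s,b)=\sup_d\frac1d\log\sum_{w\in\mathcal W(d,b)}r^-(w)^s,\qquad\sum_{w\in\mathcal W(d,b)}r^+(w)^s\le4e^{dP(s,b)} .
\end{equation}

\begin{lemma}\label{l.Psb}
\leavevmode
\begin{itemize}
\item[(i)] $P(s,b)$ is strictly decreasing in $s$, and is non-decreasing and continuous in $b\ge1$.
\item[(ii)] As $b\to\infty$, $P(s,b)\to P(s)$ if $s>1/2$, and $P(s,b)\sim(1-2s)\log b$ if $s<1/2$.
\item[(iii)] If $0<s'<s<1$ and $1/2\notin[s',s]$, there is $\eta\in(0,1)$ such that
\[
P\big(s,(1+\eta)b^{1+\eta}\big)\le P(s',b)-\eta\qquad\text{for all }b\ge1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e.gauss}, $P(s,b)\le P(s',b)-(s-s')\log2$ for $s'<s$. Monotonicity in $b$ is clear. Concatenating words shows that $P(s,\cdot)$ is midpoint concave. Being monotone, it is concave, and so it is continuous for $b>1$. At $b=1$, use $r^+(w)\le r^+(1^d)$ and the fact that the exponential growth rate of $\binom{\lfloor bd\rfloor}d$ tends to $0$ as $b\to1$.

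(ii) For $s>1/2$, interchange the suprema over $b$ and $d$ in \eqref{e.Psb}. For $s<1/2$, the term $d=1$ gives the lower bound. By \eqref{e.gauss} and the inequality of arithmetic and geometric means, each $w\in\mathcal W(d,b)$ satisfies
\[
r^+(w)^s\le b^{d(1-2s+\eta)}\prod_kw_k^{-1-\eta}\qquad(\eta>0).
\]
Hence $P(s,b)\le(1-2s+\eta)\log b+\log\zeta(1+\eta)$.

(iii) By (ii), there are $\eta_0$ and $G$ such that the inequality holds for $\eta\le\eta_0$ and $b\ge G$. For $b\le G$ and small $\eta$, it follows from (i) by uniform continuity.
\end{proof}

Call $s$ \emph{admissible} if it belongs to the set in Theorem \ref{t.B}. The value \eqref{e.value} is non-increasing in $s$ and is non-negative at $s=0$. So the admissible numbers form an interval containing $0$.

\subsection{Upper bound}
Let $0<s'<s<1$, with $1/2\notin[s',s]$ and $s'$ not admissible. It suffices to show that $\dH E(\varphi)\le s$.

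For some $\epsilon$, there are $\epsilon$-chains with negative value at $s'$ that end at arbitrarily large $n$. Take $\eta$ from Lemma \ref{l.Psb}(iii). The set $E(\varphi)$ is covered by the sets
\[
E_H\coloneqq\Big\{x:|S_k(x)-\varphi(k)|\le\frac{\epsilon\eta}{10}\varphi(k)+H\text{ for all }k\Big\},\qquad H\in\N .
\]
Fix $H$ and one of these chains. The constants below do not depend on the chain.

Call the digits in positions $(n_{j-1},n_j]$ the $j$th \emph{block}. We have $\varphi(n_j)-\varphi(n_{j-1})\ge\epsilon\varphi(n_j)/2$ and $\varphi(n_j-1)\le2y_j/\epsilon$. Hence there is a constant $N_0$ such that, for $x\in E_H$ and $n_j\ge N_0$:
\begin{itemize}
\item the digit sum of the $j$th block lies between $\epsilon\varphi(n_j)/4$ and $2\varphi(n_j)$;
\item its first $d_j$ digits add up to at most $(1+\eta)y_j$.
\end{itemize}
Write such a block as $vav'$, where $a$ is a largest digit. Then
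\[
\frac{\epsilon\varphi(n_j)}{4(d_j+1)}\le a\le2\varphi(n_j),
\]
and the word $vv'$ has length $d_j$ and digit sum at most $(1+\eta)y_j$. By \eqref{e.mult} and \eqref{e.gauss}, $r^+(vav')\le16a^{-2}r^+(vv')$. There are $d_j+1$ positions for $a$, and the sum of $a^{-2s}$ over its range is $O((d_j+1)^2\varphi(n_j)^{1-2s})$. By \eqref{e.Psb} and Lemma \ref{l.Psb}(iii), the sum of $r^+(\cdot)^s$ over all possible $j$th blocks is at most
\[
O\big((d_j+1)^3\big)\exp\big(d_jP(s',b_j)-\eta d_j+(1-2s)\ell(n_j)\big).
\]
Since $s>s'$, after increasing $N_0$ this is at most
\begin{equation}\label{e.block}
\exp\big(d_jP(s',b_j)+(1-2s')\ell(n_j)-\eta(d_j+1)/2\big).
\end{equation}
There are only finitely many possibilities for the part of the chain below $N_0$ and for its blocks. So \eqref{e.block} may be used for all $j$, at the cost of one constant factor.

\textbf{Case I: $\ell(n)\le\eta n/4$.} Cover $E_H$ by cylinders of order $n$, and multiply the bounds \eqref{e.block}. As the chain has negative value at $s'$, the sum of the $s$th powers of the lengths is
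\[
O\big(e^{(1-s')\ell(n)-\eta n/2}\big)=O(e^{-\eta n/4}).
\]

\textbf{Case II: $\ell(n)>\eta n/4$.} Write the last block as $vav'$, as above. Then $a\ge a_0\coloneqq\epsilon\varphi(n)/(4n)$. So $x$ lies in $g_{wv}([0,1/a_0])$, where $w$ is the word of its first $n_{i-1}$ digits. This interval has length at most $r^+(w)r^+(v)/a_0$. We claim that, for large $n$,
\begin{equation}\label{e.last}
\sum_vr^+(v)^s\le4n\exp\big(d_iP(s',b_i)-\eta d_i\big),
\end{equation}
where $v$ runs over the words that can occur. We bound the contribution of each length $d\le d_i$ by $4\exp(d_iP(s',b_i)-\eta d_i)$.

For $d=d_i$, this follows from \eqref{e.Psb} and Lemma \ref{l.Psb}(iii). If a length $d<d_i$ occurs, then $a$ is among the first $d_i$ digits of the block. Hence $(1+\eta)y_i\ge a_0$, and $b_i\ge a_0/(2n)$ is exponentially large in $n$. The digit sum of $v$ is then at most $(1+\eta)nb_i\le b\coloneqq(1+\eta)b_i^{1+\eta}$, and $P(s,b)\ge0$ by Lemma \ref{l.Psb}(ii). The contribution is thus at most $4e^{dP(s,b)}\le4e^{d_iP(s,b)}$. Lemma \ref{l.Psb}(iii) completes the proof of \eqref{e.last}.

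Now use \eqref{e.block} for $j<i$, the bound \eqref{e.last}, and $a_0^{-s}=O(ne^{-s'\ell(n)})$. The sum of the $s$th powers of the lengths of the covering intervals is $O(n^2e^{-\eta n/2})$.

In both cases the bound tends to $0$ as $n\to\infty$. Hence $\mathcal H^s(E_H)=0$, and $\dH E(\varphi)\le s$.

\subsection{Lower bound}
Let $0<s<s'<1$, with $1/2\notin[s,s']$ and $s'$ admissible. It suffices to show that $\dH E(\varphi)\ge s$. Types of steps refer to the exponent $s$. We apply Lemma \ref{l.large} with $\omega(j)\coloneqq j/\log(3j)$ and $\eta\coloneqq(s'-s)/2$. Put $s_*\coloneqq\min\{s',1-s'\}$.

\begin{lemma}\label{l.fill}
There is $c>0$ such that, for all $b\ge1$ and $d\in\N$, one can fill $d$ consecutive positions by steps with the following properties:
\begin{itemize}
\item[(i)] the digits always add up to at most $bd$;
\item[(ii)] each step has $\lambda\le c+s_*\log b$;
\item[(iii)] if a step ends at the $d'$th position, the numbers $\kappa$ up to and including that step add up to at most $c-d'P(s',b)$.
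\end{itemize}
\end{lemma}

\begin{proof}
Call a step of length $m$ \emph{suitable} for $b$ if its words have digit sum at most $mb$ and $\kappa\le-mP(s',b)$.

If $s'<1/2$, Lemmas \ref{l.large} and \ref{l.Psb}(ii) give $G$ such that $\mathcal E(\lfloor b/2\rfloor)$ is suitable for every $b>G$, with $\lambda\le s'\log b$. For these $b$ we use this step $d$ times.

It remains to treat $b\in[1,G]$ if $s'<1/2$, and all $b\ge1$ if $s>1/2$. In these ranges $P(s',b)$ is bounded. We show that each $b_0$ has a neighbourhood on which a single step is suitable.
\begin{itemize}
\item If $1<b_0<\infty$, choose $1<b_-<b_0<b_+$ with $P(s,b_-)>P(s',b_+)$. For large $m$, the words $v2$ with $v\in\mathcal W(m-1,b_-)$ form a step suitable for all $b\in[(b_-+b_0)/2,b_+]$.
\item If $b_0=1$, choose $b_+>1$ with $P(s,1)>P(s',b_+)$. For large $m$, the single word $1^m$ is suitable on $[1,b_+]$.
\item If $b_0=\infty$ and $s>1/2$, choose $b_-\ge2$ with $P(s,b_-)>P(s')$. For large $m$, the words $v2$ as above are suitable for all $b\ge b_-$.
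\end{itemize}
By compactness, finitely many steps serve the whole range. Given $b$, we repeat a suitable one as often as it fits, and put the digit $1$ in the remaining positions. The number of these positions is bounded, so (i)--(iii) hold for a large $c$.
\end{proof}

As $s'$ is admissible, there is a non-increasing sequence $\epsilon(n)\in(0,1]$, tending to $0$, such that $B_{\epsilon(n)}(s',n)\ge0$ and $\epsilon(n)\ge1/\log n$ for large $n$. Let $n_0\coloneqq1$ and $\epsilon_j\coloneqq\epsilon(n_{j-1})$, and let $n_j$ be the least $n$ with $\varphi(n)\ge(1+\epsilon_j)\varphi(n_{j-1})$. Put
\[
d_j\coloneqq n_j-n_{j-1}-1,\qquad\beta_j\coloneqq\epsilon_j\varphi(n_{j-1})/d_j,\qquad\Delta_j\coloneqq\varphi(n_j)-\varphi(n_{j-1}).
\]
As before, terms involving $\beta_j$ are omitted if $d_j=0$. For $0\le d\le d_j$, define
\[
h_j(d)\coloneqq\sum_{k=1}^{j-1}\big(d_kP(s',\beta_k)+(1-2s')\ell(n_k)\big)+dP(s',\beta_j).
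\]
The sequence $n_0,\dots,n_j$ is an $\epsilon(n_j)$-chain, and its numbers $b_k$ satisfy $1\le b_k\le\beta_k$. Its value at $s'$ is therefore at most $h_j(d_j)-s'\ell(n_j)$. Hence $h_j(d_j)\ge s'\ell(n_j)$ for large $j$, and so $h_{j+1}(0)\ge(1-s')\ell(n_j)$. Since $h_j$ is affine, for large $j$ we have
\begin{equation}\label{e.h}
h_j(d_j)\ge s'\ell(n_j)\qquad\text{and}\qquad h_j(d)\ge s_*\ell(n_{j-1})\quad(0\le d\le d_j).
\end{equation}

We now construct a Cantor set. Fix a large $j_0$ and any word of length $n_{j_0}$. For $j>j_0$, fill the $d_j$ positions between $n_{j-1}$ and $n_j$ by Lemma \ref{l.fill} with $b=\beta_j$. Let $z_j$ be the sum of the digits chosen there, so that $z_j\le\epsilon_j\varphi(n_{j-1})\le\Delta_j$. At position $n_j$, use the step $\mathcal E(u_j)$ with
\[
u_j\coloneqq\Delta_j-z_j+\lceil\epsilon_j^2\varphi(n_j)\rceil .
\]
Here $\epsilon_j^2\varphi(n_j)\le u_j\le2\varphi(n_j)$ and $\epsilon_j\ge1/\ell(n_j)$. So $\log u_j\sim\ell(n_j)$, uniformly in the earlier choices. By Lemma \ref{l.large}, if $j_0$ is large, this step has type
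\[
\big((2s'-1)\ell(n_j)-c,\ s'\ell(n_j)\big).
\]

We check that the resulting set $\mathcal C$ lies in $E(\varphi)$. Since $\Delta_j\ge\epsilon_j\varphi(n_j)/2\to\infty$, both $\lceil\epsilon_j^2\varphi(n_j)\rceil$ and $\omega(u_j)$ are $o(\Delta_j)$. Thus the digits in $(n_{j-1},n_j]$ add up to $(1+o(1))\Delta_j$, and $S_{n_j}\sim\varphi(n_j)$. For $n_{j-1}\le n<n_j$, both $S_n-S_{n_{j-1}}$ and $\varphi(n)-\varphi(n_{j-1})$ lie in $[0,\epsilon_j\varphi(n_{j-1})]$. Hence $S_n\sim\varphi(n)$.

Finally, the term $-c$ in the type at position $n_j$ cancels the constant in Lemma \ref{l.fill}(iii). So if a step begins at position $n_{j-1}+d+1$, with $0\le d\le d_j$, the numbers $\kappa$ of all earlier steps add up to at most $O(1)-h_j(d)$. This step has $\lambda\le c+s_*\log\beta_j\le c+s_*\ell(n_{j-1})$ if $d<d_j$, and $\lambda=s'\ell(n_j)$ if $d=d_j$. By \eqref{e.h}, Lemma \ref{l.cantor}(i) applies and gives $\dH E(\varphi)\ge s$. This finishes the proof of Theorem \ref{t.B}. \qed

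\end{document}
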